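\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Scattering and blow-up for quadratic fourth-order NLS]{Critical Scattering and Small Data Blow-up for 5D Quadratic Fourth-Order Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
i\partial_tu+\Delta^2u=\alpha u^2+\beta\bar u^2+\gamma|u|^2\qquad\text{in }\R^5 .
\]
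For $\gamma=0$, Toprak and Xie obtained scattering and $t^{-5/4}$ decay for small data with ten derivatives and three moments in $L^2$. We prove scattering under smallness in the scale-invariant space $\dot H^{-3/2}$ alone, together with the estimate $\|u(t)\|_\infty\les|t|^{-5/4}\|u_0\|_1$. We also obtain their weighted bounds without any regularity assumption, and with the optimal growth rate $t^{1/2}$. Both results fail for every $\gamma\ne0$. If $|\alpha|+|\beta|<\frac23|\gamma|$, then every nonzero solution with data in $L^1\cap L^2$ blows up in finite time, and the lifespan for data $\eps\varphi$ satisfies $\log T^*\sim\eps^{-2}$. The same argument gives blow-up for $i\partial_tu+\Delta u=|u|^2$ in $\R^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the fourth-order Schr\"odinger equation with a general quadratic polynomial nonlinearity,
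\begin{equation}\label{eq}
i\partial_tu+\Delta^2u=N(u):=\alpha u^2+\beta\bar u^2+\gamma|u|^2,\qquad x\in\R^5,
\end{equation}
where $\alpha,\beta,\gamma\in\mathbb C$. Dispersion of this order appears in the beam propagation models of Karpman and Shagalov \cite{KS}. We write $U(t)=e^{it\Delta^2}$ and call $f(t)=U(-t)u(t)$ the profile of $u$. A solution scatters in a given space if its profile converges there. We ask which coefficients allow small solutions to behave like free waves, and in what norm the data must be small.

\subsection{Prior Work}
Equation \eqref{eq} is invariant under
\begin{equation}\label{scaling}
u\mapsto\Lambda^4u(\Lambda^4t,\Lambda x),\qquad\Lambda>0,
\end{equation}
which preserves the $\dot H^{-3/2}$ norm. The problem is therefore mass-subcritical.

For $\gamma=0$ and real $\alpha,\beta$, Toprak and Xie \cite{TX} adapted the space-time resonance method of Germain, Masmoudi and Shatah \cite{GMS}. They prescribe $f(1)$, small in $H^{10}\cap\la x\ra^{-3}L^2$, and construct a solution that scatters in $L^2$ and for which
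\begin{equation}\label{TXnorm}
\|\hat f\|_\infty+\|\la x\ra f\|_2+\frac{\||x|^2f\|_2}{\log(1+t)}+\frac{\||x|^3f\|_2}{t^{\frac12+\frac1{47}}}+t^{\frac54}\|u\|_\infty+\|f\|_{H^{10}}
\end{equation}
stays bounded for $t\ge1$. They remark that $\frac12+\frac1{47}$ can be replaced by any number larger than $\frac12$. We know of no stronger global result for \eqref{eq}. Aoki \cite{Aoki} treated a quadratic nonlinearity in $\R^6$ for regular localized data. Hirayama and Okamoto \cite{HO} reached the scaling exponent for fourth-order equations with derivative nonlinearities.

The second-order counterpart of \eqref{eq} is $i\partial_tu+\Delta u=N(u)$ in $\R^3$. For $\gamma=0$, small localized solutions scatter \cite{HN,GMS}. Bejenaru, Borges and Chan \cite{BBC} recently reached the critical space $\dot H^{-1/2}(\R^3)$ by means of trilinear restriction estimates. For $|u|^2$, Ginibre and Hayashi \cite{GH} proved almost global existence. Global existence is known if the nonlinearity is weakened at low frequencies \cite{Wang,Su}, or if the order of the dispersion lies in $(1,2)$ \cite{GLS}. Small data blow-up for $|u|^p$ in $\R^d$ is known for $p\le1+\frac2d$ \cite{IW}, and for $p<1+\frac4d$ with slowly decaying data \cite{II}. Global existence for $|u|^2$ in $\R^3$ with small, smooth, localized data is recorded as an open problem in \cite{BBC}.

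\subsection{Method and main results}
Our first theorem removes the weights and the derivatives from the hypothesis of \cite{TX}. The standard notion of an $L^2$ solution is recalled in Section~\ref{sec:sol}.

\begin{theorem}\label{th:crit}
Let $\gamma=0$ and $s>-\frac52$. There is $\delta>0$ with the following property. If $u_0\in\dot H^{-3/2}(\R^5)$ and
\begin{equation}\label{small}
\sup_{\lambda\in2^{\mathbb Z}}\lambda^{-3/2}\|P_\lambda u_0\|_2\le\delta,
\end{equation}
then \eqref{eq} has a distributional solution $u\in C_b(\R;\dot H^{-3/2})\cap L^2_{\rm loc}(\R\times\R^5)$ with $u(0)=u_0$, and:
\begin{enumerate}[\rm(i)]
\item The map $u_0\mapsto u$ is continuous in these spaces, and $u$ is the $L^2$ solution whenever $u_0\in L^2$. These two properties determine the map.
\item $u$ scatters in $\dot H^{-3/2}$ as $t\to\pm\infty$. If also $u_0\in\dot H^s$, then $\sup_t\|u(t)\|_{\dot H^s}\les\|u_0\|_{\dot H^s}$ and $u$ scatters in $\dot H^s$.
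\item If also $u_0\in L^1$, then $\|u(t)\|_\infty\les|t|^{-5/4}\|u_0\|_1$ for all $t\ne0$.
\end{enumerate}
\end{theorem}

The hypothesis holds if any one of $\|u_0\|_{\dot H^{-3/2}}$, $\|u_0\|_{5/4}$, $\||x|^{3/2}u_0\|_2$ is small. The $L^1$ and $L^2$ norms may be large. The second theorem gives the bounds \eqref{TXnorm} without the logarithm and with the best exponent.

\begin{theorem}\label{th:weight}
Let $\gamma=0$ and let $\eps=\|\la x\ra^3f(1)\|_2$ be sufficiently small. Then the $L^2$ solution exists on $[1,\infty)$, scatters in $L^2$, and satisfies
\begin{equation}\label{wbound}
\|f(t)\|_1+\|\la x\ra^2f(t)\|_2+t^{-\frac12}\||x|^3f(t)\|_2+t^{\frac54}\|u(t)\|_\infty\les\eps .
\end{equation}
For every $s\ge0$ one has $\|f(t)\|_{H^s}\les_s\|f(1)\|_{H^s}$. If $f(1)\ne0$ and $(\alpha,\beta)\ne(0,0)$, then
\[
\liminf_{t\to\infty}\,t^{-\frac12}\||x|^3f(t)\|_2>0 .
\]
\end{theorem}

The condition $\gamma=0$ is necessary in both theorems.

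\begin{theorem}\label{th:no}
Let $\gamma\ne0$, and let $u$ be an $L^2$ solution on $[1,\infty)$ whose profile has a nonzero limit in $L^2$. This is the case if $u\not\equiv0$ and $\int_1^\infty\|u\|_\infty\,dt<\infty$. Then there is $c>0$ such that, for all large $t$,
\[
\|f(2t)-f(t)\|_{\dot H^{-3/2}}\ge c,\qquad\|\hat f(2t)-\hat f(t)\|_\infty\ge ct .
\]
\end{theorem}

When the term $|u|^2$ dominates, global existence itself fails. Let $T^*(u_0)$ be the forward lifespan of the $L^2$ solution with $u(0)=u_0$.

\begin{theorem}\label{th:blow}
\begin{enumerate}[\rm(i)]
\item For any $\alpha,\beta,\gamma$ there are $c,\eps_0>0$ such that $T^*(u_0)\ge\exp(c\eps^{-2})$ whenever $\|u_0\|_1+\|u_0\|_2\le\eps\le\eps_0$.
\item Suppose that
\begin{equation}\label{cone}
|\alpha|+|\beta|<\tfrac23|\gamma| .
\end{equation}
Then $T^*(\varphi)<\infty$ for every nonzero $\varphi\in L^1\cap L^2$. Moreover $T^*(\eps\varphi)\le\exp(C_\varphi\eps^{-2})$ for all sufficiently small $\eps>0$.
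\end{enumerate}
\end{theorem}

No sign or symmetry condition is imposed on $\varphi$. The proof also answers the three-dimensional question mentioned above, in the negative.

\begin{theorem}\label{th:3d}
Theorem~\ref{th:blow}{\rm(ii)} also holds for $i\partial_tu+\Delta u=N(u)$ in $\R^3$, in particular for $N(u)=|u|^2$.
\end{theorem}

\begin{remark}
Some restriction like \eqref{cone} is needed. The nonlinearity $u^2+|u|^2=2u\re u$ has $|\alpha|+|\beta|=|\gamma|$ and conserves the $L^2$ norm, so all of its solutions are global. We do not claim that $\frac23$ is optimal. For $\gamma\ne0$ outside \eqref{cone}, we do not determine the long-time behavior beyond Theorems~\ref{th:no} and~\ref{th:blow}{\rm(i)}.
\end{remark}

Theorems~\ref{th:crit}, \ref{th:no} and~\ref{th:blow} turn on the interaction of two high frequencies with a low frequency output. In $\R^5$ all other interactions are controlled by an $L^2_tL^4_x$ Strichartz estimate, which is not available in the setting of \cite{BBC}. For $u^2$ and $\bar u^2$ the remaining interaction is not time resonant, and we remove it by a normal form in the sense of Shatah \cite{Sh}. Decay estimates that are linear in the data, as in Theorem~\ref{th:crit}(iii), were obtained for the mass-critical Schr\"odinger equation in \cite{FKVZ}.

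For Theorem~\ref{th:weight} we split the profile into a boundary term and a better localized remainder, as in \cite{GMS,TX}. We then estimate the weights in physical space. Liu \cite{Liu} uses closely related devices for the 2D quadratic Schr\"odinger equation, namely spatial localization of the inputs and a bilinear estimate with a weight on only one factor.

The term $|u|^2$ acts on low frequencies as a source of one sign. To exploit this, we test the equation against the free evolution of $|x|^{-1}$. This complex-valued function stays in a sector of the right half-plane, and local smoothing shows that truncating it costs only the square root of a logarithm. Solutions of the linear equation, including self-similar ones, are classical test functions for the wave equation at the Strauss exponent \cite{YZ,Zhou,ISW}. Our final difference inequality is of the kind found there.

\subsection{Organization of the paper}
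Section~\ref{sec:setup} introduces the decompositions, and Section~\ref{sec:tools} collects the bilinear and linear tools. Sections~\ref{sec:vw}, \ref{sec:gh} and~\ref{sec:mod} contain the estimates for Theorems~\ref{th:crit}, \ref{th:weight} and~\ref{th:blow}, respectively, and are independent of each other. The theorems are proved in Section~\ref{sec:proof}.

\subsection{Notations}
\begin{itemize}
\item Implicit constants may depend on $\alpha,\beta,\gamma$. We write $\|\cdot\|_p$ for the $L^p_x$ norm, $L^qL^p$ for $L^q_tL^p_x$, and $\sigma_p=5(\frac12-\frac1p)$.
\item $\chi$ is a smooth, radial, nonincreasing function equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We set $\psi(\xi)=\chi(\xi)-\chi(2\xi)$.
\item The letters $\kappa,\lambda,\mu,\nu$ range over $2^{\mathbb Z}$. The multipliers $P_\lambda$ and $P_{\le\lambda}$ have symbols $\psi(\xi/\lambda)$ and $\chi(\xi/\lambda)$, and $P_{>\lambda}=1-P_{\le\lambda}$.
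\item $F_\lambda=P_\lambda F$, $F_{\le\lambda}=P_{\le\lambda}F$ and $\tilde F_\lambda=\sum_{\nu\sim\lambda}F_\nu$. In sums, $\nu\sim\lambda$ means $2^{-10}\lambda\le\nu\le2^{10}\lambda$.
\end{itemize}

\section{Set-up and Outline of the proof}\label{sec:setup}

\subsection{Solutions}\label{sec:sol}
An \emph{$L^2$ solution} on an interval $I$ is a function $u\in C(I;L^2)\cap L^{16/5}_{\rm loc}(I;L^4)$ satisfying Duhamel's formula. One has the Strichartz estimate $\|U(t)F\|_{L^{16/5}L^4}\les\|F\|_2$ (see \cite{Pau}), and $\|N(u)\|_{L^1L^2}\les|I|^{3/8}\|u\|^2_{L^{16/5}L^4}$. These give the usual subcritical local theory. The maximal solution is unique and depends continuously on its data, Schwartz data give Schwartz solutions, and
\begin{equation}\label{local}
\tfrac12\|u(t_0)\|_2\le\|u(t)\|_2\le2\|u(t_0)\|_2\qquad\text{for }|t-t_0|\le c\|u(t_0)\|_2^{-8/3}.
\end{equation}
In particular $\|u(t)\|_2\to\infty$ as $t\to T^*$ if $T^*<\infty$.

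Since $\|\partial_tf\|_2\les\|u\|_\infty\|f\|_2$, Gronwall's inequality shows that
\begin{equation}\label{gron}
u\not\equiv0,\quad\int_1^\infty\|u\|_\infty\,dt<\infty\quad\Longrightarrow\quad f(t)\to f_+\ne0\ \text{ in }L^2 .
\end{equation}
The function $\overline{u(-t)}$ solves \eqref{eq} with conjugated coefficients, so we only consider positive times.

\subsection{Set-up for the normal forms}
Let $\gamma=0$ and $D=\partial_t-i\Delta^2$. For a symbol $m$ on $\R^{10}$ put
\[
T_m(F,F')(x)=(2\pi)^{-10}\iint e^{ix\cdot(\xi_1+\xi_2)}m(\xi_1,\xi_2)\hat F(\xi_1)\hat{F'}(\xi_2)\,d\xi_1d\xi_2 .
\]
The phases of $u^2$ and $\bar u^2$ are $\Omega_\pm=|\xi_1+\xi_2|^4\mp(|\xi_1|^4+|\xi_2|^4)$. Define the real-bilinear operators
\begin{align*}
Q_m(F,F')&=-i\alpha T_m(F,F')-i\beta T_m(\bar F,\bar F'),\\
J_m(F,F')&=\alpha T_{m/\Omega_+}(F,F')+\beta T_{m/\Omega_-}(\bar F,\bar F').
\end{align*}
With $Q=Q_1$, equation \eqref{eq} reads $Du=Q(u,u)$. A comparison of symbols gives
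\begin{equation}\label{nf}
DJ_m(F,F')=Q_m(F,F')+J_m(DF,F')+J_m(F,DF').
\end{equation}
We use the two cut-offs
\[
m_A=\psi(\xi_1)\,\chi\big(8(\xi_1+\xi_2)\big),\qquad m_B=\psi(\xi_1+\xi_2)\,\chi\Big(\frac{8(\xi_1-\xi_2)}{|\xi_1+\xi_2|}\Big),
\]
and set $A_\lambda=J_{m_A(\cdot/\lambda)}$ and $B_\lambda=J_{m_B(\cdot/\lambda)}$. The first selects high-high-to-low interactions, and its output has frequency $|\xi|\le\lambda/4$. The second selects a neighborhood of the space resonances $\xi_1=\xi_2$. It is symmetric, and its output has frequency $\lambda/2\le|\xi|\le2\lambda$.

\subsection{Decomposition of $u$}
For Theorem~\ref{th:crit} we look for the solution in the form
\begin{equation}\label{vw}
u=v+w,\qquad w=\sum_\kappa w^\kappa,\qquad w^\kappa=A_\kappa(v,v).
\end{equation}
By \eqref{nf}, the equation $Du=Q(u,u)$ becomes
\begin{equation}\label{G}
Dv=G:=\sum_\lambda P_{>\lambda/8}Q(v_\lambda,v)+Q(2v+w,w)-\sum_\kappa\big(A_\kappa(Dv,v)+A_\kappa(v,Dv)\big).
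\end{equation}
We leave $Dv$ on the right side and include it in the norm of $v$. Substituting the equation for it would produce further high-high-to-low interactions.

\subsection{Decomposition of $f$}
For Theorem~\ref{th:weight} we write
\begin{equation}\label{gh}
f=g+h,\qquad g=\sum_\lambda U(-t)B_\lambda(u,u).
\end{equation}
Let $m_*=1-\chi\big(8(\xi_1-\xi_2)/|\xi_1+\xi_2|\big)$. This symbol is homogeneous of degree zero and smooth on $\R^{10}\setminus\{0\}$, and $|\xi_1-\xi_2|\gtrsim|\xi_1|+|\xi_2|$ on its support. By \eqref{nf},
\begin{equation}\label{dth}
\partial_th=U(-t)Q_{m_*}(u,u)-2\sum_\lambda U(-t)B_\lambda\big(u,Q(u,u)\big).
\end{equation}
We will see that $\||x|^3g\|_2$ grows like $t^{1/2}$, while $\||x|^3h\|_2\les t^{1/4}$.

\subsection{Set-up for the blow-up argument}
Let $L=-i\partial_t+\Delta^2$. For any coefficients, an $L^2$ solution satisfies
\begin{equation}\label{weak}
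\iint N(u)\,\zeta\,dx\,dt=\iint u\,L\zeta\,dx\,dt-i\int u_0\,\zeta(0)\,dx,\qquad\zeta\in C_c^\infty([0,T^*)\times\R^5).
\end{equation}
Put $\rho=(t+|x|^4)^{1/4}$ and $\zeta_R=\vartheta(\rho^4/R^4)^8$. Here $\vartheta$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[16,\infty)$. For $n\ge1$ define
\begin{equation}\label{mn}
M_0=\iint_{\rho<2}|u|^2,\qquad M_n=2^{-n}\iint_{2^n\le\rho<2^{n+1}}|u|^2,\qquad S_n=\sum_{k=0}^{n-1}M_k .
\end{equation}
Under \eqref{cone} we will show that $M_n$ is bounded and that $S_n\les\sqrt{nM_n}+\|u_0\|_1$. The second bound is a discrete form of $S'\gtrsim S^2/n$, which has no positive global solution.

\section{Pseudo-Product Operators and Dispersion}\label{sec:tools}

\subsection{Pseudo-product operators}
\begin{lemma}\label{lem:kernel}
Let $k_\lambda(x)=\lambda^5\la\lambda x\ra^{-20}$. Then, pointwise,
\[
|A_\lambda(F,F')|+|B_\lambda(F,F')|\les\lambda^{-4}\,\big(k_\lambda*|\tilde F_\lambda|\big)\,\big(k_\lambda*|\tilde F'_\lambda|\big).
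\]
\end{lemma}
\begin{proof}
Write $\xi=\xi_1+\xi_2$. On the support of $m_A$ we have $\frac12\le|\xi_1|\le2$ and $|\xi|\le\frac14\le|\xi_2|\le\frac94$, so $|\Omega_\pm|\ge\frac1{16}$. On the support of $m_B$ we have $\frac38|\xi|\le|\xi_j|\le\frac58|\xi|$, so $\Omega_\pm\ge\frac12|\xi|^4\ge\frac1{32}$. Thus the four symbols $m_A/\Omega_\pm$ and $m_B/\Omega_\pm$ are in $C_c^\infty$, their kernels are Schwartz, and the inputs may be localized. Rescaling gives the claim.
\end{proof}

We also need the theorem of Coifman and Meyer \cite{CM}. If $m$ is homogeneous of degree zero and smooth away from the origin, then
\begin{equation}\label{CM}
\|T_m(F,F')\|_2\les\min\big(\|F\|_2\|F'\|_\infty,\ \|F\|_\infty\|F'\|_2\big).
\end{equation}

\subsection{Linear estimates}
The following estimates are standard; see \cite{BKS} for the decay and \cite{KPV} for local smoothing.

\begin{lemma}\label{lem:lin}
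For all $F$ and $R>0$,
\begin{align}
\|U(t)F\|_\infty&\les|t|^{-5/4}\|F\|_1,\label{disp0}\\
\int_\R\int_{|x|\le R}|U(t)F|^2\,dx\,dt&\les R\,\|F\|^2_{\dot H^{-3/2}}.\label{smooth}
\end{align}
If $\hat F$ is supported where $|\xi|\sim\lambda$, then for $2\le p\le\infty$, $0\le k\le3$ and $\ell=\lambda^{-1}\la\lambda^4t\ra$,
\begin{align}
\|U(t)F\|_p&\les\lambda^{2\sigma_p}\la\lambda^4t\ra^{-\sigma_p}\|F\|_{p'},\label{disp}\\
\|U(t)F\|_{L^2L^4}&\les\lambda^{-3/4}\|F\|_2,\label{str}\\
\|(\ell+|x|)^kU(t)F\|_2&\les\|(\ell+|x|)^kF\|_2 .\label{wlin}
\end{align}
\end{lemma}
\begin{proof}
The Hessian of $|\xi|^4$ is nondegenerate for $\xi\ne0$. Stationary phase therefore bounds the kernel of $U(t)$ at frequency $\lambda$ by $\lambda^5\la\lambda^4t\ra^{-5/2}$. Summing in $\lambda$ gives \eqref{disp0}, and interpolating with $L^2$ gives \eqref{disp}. For $p=4$ the factor in \eqref{disp} has time integral $O(\lambda^{-3/2})$, so \eqref{str} follows from $TT^*$ and Young's inequality.

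The derivatives of order $j$ of $e^{it|\xi|^4}\chi(\xi/C\lambda)$ are $O(\ell^j)$. This proves \eqref{wlin} for $k=0,3$, and interpolation gives the other values.

For \eqref{smooth}, split $\hat F$ into ten pieces on which $\pm\xi_j\ge|\xi|/3$. On such a piece $\xi_j\mapsto|\xi|^4$ is injective, with derivative of size $|\xi|^3$. For fixed $x_j$, Plancherel's theorem in $t$ and the other four variables bounds the integral of $|U(t)F|^2$ by $C\|F\|_{\dot H^{-3/2}}^2$. Now integrate over $|x_j|\le R$.
\end{proof}

\section{Estimates on $v$ and $w$}\label{sec:vw}

In this section $\gamma=0$ and time ranges over $[0,\infty)$. For $v=\sum_\lambda v_\lambda$ set
\begin{align*}
a_\lambda(v)&=\lambda^{-3/2}\big(\|v_\lambda(0)\|_2+\|Dv_\lambda\|_{L^1L^2}\big),\\
b_\lambda(v)&=\lambda^{-3/2}\|v_\lambda\|_{L^\infty L^2}+\lambda^{-3/4}\|v_\lambda\|_{L^2L^4}.
\end{align*}
By \eqref{str} and Duhamel's formula, $b_\lambda(v)\les a_\lambda(v)$. We work in the Banach spaces with norms
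\[
\|v\|_Z=\sup_\lambda a_\lambda(v),\qquad\|v\|_{Y^s}=\big\|\lambda^{s+\frac32}a_\lambda(v)\big\|_{\ell^2_\lambda},
\]
and abbreviate $a_\lambda=a_\lambda(v)$ and $c_\kappa=\sum_{\nu\sim\kappa}a_\nu$.

Put $z=2v+w$. Since $w^\kappa$ has frequency at most $\kappa/4$, the right side of \eqref{G} splits as $P_\mu G=G^I_\mu+G^{II}_\mu$, where
\begin{align*}
G^I_\mu&=\sum_{\max(\lambda,\nu)\sim\mu}P_\mu P_{>\lambda/8}Q(v_\lambda,v_\nu)+\sum_{\kappa\le\mu}P_\mu Q(\tilde z_\mu,w^\kappa),\\
G^{II}_\mu&=\sum_{\kappa>\mu}P_\mu\Big(Q(z_{\le4\kappa},w^\kappa)-A_\kappa(Dv,v)-A_\kappa(v,Dv)\Big).
\end{align*}
For general $v\in Z$ we take these series as the definition of $G$.

\subsection{Construction of $v$}
\begin{lemma}\label{lem:vw}
If $\|v\|_Z\le1$, then
\begin{gather}
\|w^\kappa\|_{L^\infty L^1}\les\kappa^{-1}c_\kappa^2,\qquad\|w^\kappa\|_{L^1L^2}\les\kappa^{-5/2}c_\kappa^2,\label{w1}\\
b_\mu(w)+\mu\|G^{II}_\mu\|_{L^1L^1}\les\mu\sum_{\kappa>\mu}\kappa^{-1}c_\kappa^2,\label{w2}\\
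\mu^{-3/2}\|G^I_\mu\|_{L^1L^2}\les\sum_{\lambda\sim\mu}\big(a_\lambda+b_\lambda(w)\big)\sum_{\nu\les\mu}\Big(\frac\nu\mu\Big)^{3/4}a_\nu .\label{w3}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{w1} use Lemma~\ref{lem:kernel}, first with both factors in $L^\infty L^2$ and then with both in $L^2L^4$. For $\mu\le\kappa$, Bernstein's inequality and interpolation in time then give
\begin{equation}\label{w4}
\begin{split}
\|P_{\le\mu}w^\kappa\|_{L^\infty L^2}&\les\mu^{3/2}(\mu/\kappa)\,c_\kappa^2,\\
\|P_{\le\mu}w^\kappa\|_{L^2L^4}&\les\mu^{5/4}\|P_{\le\mu}w^\kappa\|_{L^2L^2}\les\mu^{3/4}(\mu/\kappa)^{7/4}c_\kappa^2 .
\end{split}
\end{equation}
Only $\kappa>\mu$ contributes to $P_\mu w$, so the bound on $b_\mu(w)$ follows. In particular $\|z_{\le4\kappa}\|_{L^\infty L^2}\les\kappa^{3/2}$.

By H\"older's inequality $L^\infty L^2\times L^1L^2\to L^1L^1$, together with \eqref{w1} and Lemma~\ref{lem:kernel}, each summand of $G_\mu^{II}$ is $O(\kappa^{-1}c_\kappa^2)$ in $L^1L^1$. This proves \eqref{w2}. For \eqref{w3} place every factor in $L^2L^4$, and note that \eqref{w4} with $\mu=\kappa$ gives $\|w^\kappa\|_{L^2L^4}\les\kappa^{3/4}c_\kappa$.
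\end{proof}

\begin{corollary}\label{cor:fixed}
Fix a finite set of exponents $s>-\frac52$, and let $\delta$ be small. If $u_0$ satisfies \eqref{small}, there is a unique $v$ with $\|v\|_Z\le C\delta$ such that $Dv=G$ and $v(0)+w(0)=u_0$. For each of the chosen exponents,
\[
\|v\|_{Y^s}+\big\|\lambda^{s+\frac32}b_\lambda(w)\big\|_{\ell^2_\lambda}\les\|u_0\|_{\dot H^s}.
\]
In these norms $v$ and $w$ are Lipschitz functions of $u_0$ on bounded subsets of $\dot H^{-3/2}\cap\dot H^s$.
\end{corollary}
\begin{proof}
We seek a fixed point of
\[
\Gamma v=U(t)\big(u_0-w(0)\big)+\int_0^tU(t-\tau)G(\tau)\,d\tau .
\]
By Bernstein's inequality,
\begin{equation}\label{Gamma}
a_\mu(\Gamma v)\les\mu^{-3/2}\|P_\mu u_0\|_2+b_\mu(w)+\mu^{-3/2}\|G^I_\mu\|_{L^1L^2}+\mu\|G^{II}_\mu\|_{L^1L^1}.
\end{equation}
The difference $\Gamma v-U(t)u_0$ is a sum of real-multilinear maps $\mathcal M$ of degrees $n=2,3,4$, evaluated at $(v,\dots,v)$. The proof of Lemma~\ref{lem:vw} estimates each factor separately, so it applies with different functions in the different slots. In every term, keep one factor of frequency $\gtrsim\mu$ and bound the others by their $Z$ norms. This gives
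\[
a_\mu\big(\mathcal M(v^1,\dots,v^n)\big)\les\sum_{j=1}^n\big(\mathcal Ka(v^j)\big)_\mu\prod_{i\ne j}\|v^i\|_Z,\qquad(\mathcal Ka)_\mu=\sum_{\kappa\ge2^{-30}\mu}\frac\mu\kappa\,a_\kappa .
\]
The same bound holds for $b_\mu\big(\sum_\kappa A_\kappa(v^1,v^2)\big)$.

The operator $\mathcal K$ is bounded on $\ell^\infty$. It is also bounded on $\ell^2$ with weight $\mu^{s+3/2}$, because $s+\frac52>0$. Hence $\Gamma$ is a contraction on the ball $\|v\|_Z\le C\delta$, and it preserves the closed subset where $\|v\|_{Y^s}\le C\|u_0\|_{\dot H^s}$. For two fixed points the same estimate gives $\|v-v'\|_Z\les\|u_0-u_0'\|_{\dot H^{-3/2}}$ and
\[
\|v-v'\|_{Y^s}\les\|u_0-u_0'\|_{\dot H^s}+\big(\|v\|_{Y^s}+\|v'\|_{Y^s}\big)\|v-v'\|_Z .
\]
The assertions about $w$ follow from the bilinear bound.
\end{proof}

From now on the chosen exponents are $-2$, $-\frac32$, $0$, $4$ and the $s$ of Theorem~\ref{th:crit}.

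Suppose that $u_0\in H^4$. Then $a_\lambda\le C(u_0)\min(1,\lambda^{-11/2})$. The series for $v$ and $w$ converge absolutely in $L^\infty L^2\cap L^2L^4\cap L^\infty L^4$, and those in \eqref{G} converge absolutely in $L^1L^2$. The computation leading to \eqref{G} is thus justified, and $u=v+w$ is the $L^2$ solution with data $u_0$.

\subsection{The dispersive estimate}
\begin{lemma}\label{lem:decay}
Let $u_0\in L^1\cap H^4$ satisfy \eqref{small} with $\delta$ small, and put $M=\|u_0\|_1$. Then $\|u(t)\|_\infty\les t^{-5/4}M$, with a constant independent of $u_0$.
\end{lemma}
\begin{proof}
\emph{Step 1: bounds in $L^1$ and $L^2$.} By Corollary~\ref{cor:fixed} with $s=-2$ and Bernstein's inequality,
\[
\sum_\kappa\kappa^{-1}c_\kappa^2\les\|u_0\|_{\dot H^{-2}}^2\les\sum_\lambda\min(\lambda M^2,\lambda^{-1}\delta^2)\les M .
\]
So \eqref{w1} and \eqref{w2} yield
\begin{equation}\label{L1}
\|w\|_{L^\infty L^1}+\|v(0)\|_1+\|G^{II}_\mu\|_{L^1L^1}+\mu^{3/2}\|w_\mu\|_{L^1L^2}\les M .
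\end{equation}
We also have $a_\mu\les(\mu M)^{1/2}$ and $b_\mu(w)\les\min(1,\mu M)\le(\mu M)^{1/2}$. The right side of \eqref{w3} is therefore $O(\mu M)$, and \eqref{Gamma} improves the first bound to $a_\mu\les\mu M$. Hence
\begin{equation}\label{L2}
\|u_\mu\|_{L^\infty L^2}\les\mu^{5/2}M .
\end{equation}

\emph{Step 2: the bootstrap quantity.} Take $p=\frac92$ and $q=\frac{18}5$. Then $\frac1p+\frac1q=\frac12$, and
\[
\sigma:=\sigma_p=\tfrac{25}{18}>\tfrac43,\qquad\sigma_q=\tfrac5p=\tfrac{10}9>1,\qquad\sigma+\sigma_q=\tfrac52 .
\]
Fix $T<\infty$ and let
\[
E=\sup_{\lambda}\,\sup_{0\le t\le T}\lambda^{-\frac52-\sigma}\la\lambda^4t\ra^\sigma\|u_\lambda(t)\|_p .
\]
This is finite, by \eqref{L2} for $\lambda\le1$ and by the $H^4$ bound for $\lambda\ge1$. We claim that $E\les M+\delta E$. When $\mu^4t\le1$, the required bound on $\|u_\mu(t)\|_p$ follows from \eqref{L2} and Bernstein's inequality. When $\mu^4t\ge1$, we use the normal form on $[0,t/2]$ and the original equation on $[t/2,t]$:
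\begin{equation}\label{split}
u_\mu(t)=U(t)v_\mu(0)+U(\tfrac t2)w_\mu(\tfrac t2)+\int_0^{t/2}U(t-\tau)P_\mu G\,d\tau+\int_{t/2}^tU(t-\tau)P_\mu Q(u,u)\,d\tau .
\end{equation}

\emph{Step 3: early times.} Interpolating between \eqref{L2} and the definition of $E$ gives
\[
\|u_\lambda(\tau)\|_q\les(M+E)\lambda^{\frac52+\sigma_q}\la\lambda^4\tau\ra^{-\sigma_q}.
\]
Since $\sigma_q>1$, the norm of $u_\lambda$ in $L^1([0,T];L^q)$ is $O\big((M+E)\lambda^{\sigma_q-3/2}\big)$. By \eqref{L1} the same holds for $w_\lambda$, and hence for $v_\lambda$ and $z_\lambda$.

In $G^I_\mu$, place the factor of frequency $\sim\mu$ in $L^1L^q$. The $L^\infty L^2$ norms of the other factor sum to $O(\delta\mu^{3/2})$. Thus
\[
\|G^I_\mu\|_{L^1([0,T];L^{p'})}\les\delta(M+E)\mu^{\sigma_q}.
\]
Bernstein's inequality from $L^1$ to $L^{p'}$ also costs $\mu^{\sigma_q}$. By \eqref{L1} and \eqref{disp}, the first three terms of \eqref{split} are therefore bounded in $L^p$ by $C(M+\delta E)\mu^{\frac52+\sigma}(\mu^4t)^{-\sigma}$.

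\emph{Step 4: late times.} Let $t/2\le\tau\le t$. As $\frac1{q'}=\frac1p+\frac12$ and $\sigma>\frac43$,
\[
\|P_\mu Q(u,u)\|_{q'}\les\sum_{\lambda\gtrsim\mu}\|u_\lambda\|_p\sum_{\nu\le\lambda}\|u_\nu\|_2\les\delta E\sum_{\lambda\gtrsim\mu}\lambda^{4-3\sigma}t^{-\sigma}\les\delta E\,\mu^{4+\sigma}(\mu^4t)^{-\sigma}.
\]
By \eqref{disp} and Bernstein's inequality, $U(t-\tau)$ maps $L^{q'}$ to $L^p$ at frequency $\mu$ with norm $O(\mu^{5/2}\la\mu^4(t-\tau)\ra^{-\sigma_q})$. The integral of this norm in $\tau$ is $O(\mu^{-3/2})$. So the last term of \eqref{split} is bounded in $L^p$ by $C\delta E\mu^{\frac52+\sigma}(\mu^4t)^{-\sigma}$.

This proves the claim, and $E\les M$ uniformly in $T$. Finally, since $4\sigma>5$,
\[
\|u(t)\|_\infty\les\sum_\lambda\lambda^{5/p}\|u_\lambda(t)\|_p\les M\sum_\lambda\lambda^5\la\lambda^4t\ra^{-\sigma}\les Mt^{-5/4}.\qedhere
\]
\end{proof}

\section{Estimates on $g$ and $h$}\label{sec:gh}

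In this section $\gamma=0$ and $u$ is a Schwartz solution on $[1,T]$. The exponent $k$ ranges over $\{0,2,\frac83,3\}$, and $k_*=\max(k-\frac52,0)$. Define
\[
W=\sup_{1\le t\le T}\Big(\|f(t)\|_1+\sum_kt^{-k_*}\||x|^kf(t)\|_2\Big).
\]

\begin{lemma}\label{lem:res}
Fix $t\in[1,T]$, and suppose that $\|\tilde F_\lambda\|_\infty\le K\lambda^5\la\lambda^4t\ra^{-5/2}$ for all $\lambda$. Then $I=\sum_\lambda U(-t)B_\lambda(u,F)$ satisfies
\[
\|I\|_1+\sum_kt^{-k_*}\||x|^kI\|_2\les KW .
\]
\end{lemma}
\begin{proof}
Call the summands $I^\lambda$, and put $\theta=\la\lambda^4t\ra$ and $\ell=\theta/\lambda$. Since $\ell\ge\lambda^{-1}$, convolution with $k_\lambda$ is bounded on $L^2$ with weight $(\ell+|x|)^k$. Lemma~\ref{lem:kernel} and two applications of \eqref{wlin} give
\[
\|(\ell+|x|)^kI^\lambda\|_2\les K\lambda\theta^{-5/2}\|(\ell+|x|)^k\tilde f_\lambda\|_2 .
\]
By $|x|^k\les|y|^k+|x-y|^k$ and Young's inequality, $\||x|^k\tilde f_\lambda\|_2\les\||x|^kf\|_2+\lambda^{\frac52-k}\|f\|_1$. Therefore
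\begin{equation}\label{Il}
\|(\ell+|x|)^kI^\lambda\|_2\les K\lambda^{1-k}\theta^{k-\frac52}\|\tilde f_\lambda\|_2+KW\theta^{-\frac52}\big(\lambda^{\frac72-k}+\lambda t^{k_*}\big).
\end{equation}
The last term sums to $O(KWt^{k_*})$. For $\lambda\le1$ we have $\theta\le2t$ and $\|\tilde f_\lambda\|_2\les\lambda^{5/2}W$, so the first term is $O(KW\lambda^{\frac72-k}t^{k_*})$, which is summable.

For $\lambda\ge1$ the first term is comparable to $K\lambda^{3k-9}t^{k-\frac52}\|\tilde f_\lambda\|_2$. This is summable if $k<3$ and square summable if $k=3$. Square summability suffices, because for each multi-index $|a|=3$ the Fourier supports of the functions $x^aI^\lambda$ have bounded overlap.

Finally, the Cauchy--Schwarz inequality and \eqref{Il} with $k=\frac83$ give
\[
\|I^\lambda\|_1\les\ell^{-\frac16}\|(\ell+|x|)^{\frac83}I^\lambda\|_2\les KW\Big(\min(\lambda,\lambda^{-\frac32})+\theta^{-\frac52}\big(\lambda+\lambda^{\frac76}t^{\frac16}\big)\Big).
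\]
The sum over $\lambda$ is $O(KW)$, since $\sum_\lambda\theta^{-5/2}\lambda^{7/6}\les t^{-7/24}$.
\end{proof}

\begin{lemma}\label{lem:hyp}
The hypothesis of Lemma~\ref{lem:res} holds for $F=u$ with $K\les W$, and for $F=Q(u,u)$ with $K\les t^{-5/4}W^2$.
\end{lemma}
\begin{proof}
The first statement is \eqref{disp}. For the second it suffices to treat $F=u^2$. If $\lambda^4t\ge1$, then
\[
\|\tilde F_\lambda\|_\infty\les\sum_{\nu\gtrsim\lambda}\|u_\nu\|_\infty\sum_\kappa\|u_\kappa\|_\infty\les W^2\lambda^{-5}t^{-\frac52}t^{-\frac54}.
\]
If $\lambda^4t\le1$, it is enough to show that $|\widehat{u^2}(\xi)|\les t^{-5/4}\|f\|_1^2$ for $|\xi|\les t^{-1/4}$. After writing out the two Fourier transforms of $f$, this reduces to
\[
\sup_y\Big|\int e^{it(|\eta|^4+|\xi-\eta|^4)+iy\cdot\eta}\,d\eta\Big|\les t^{-5/4}.
\]
The region $|\eta|\les t^{-1/4}$ has measure $O(t^{-5/4})$. On a smooth dyadic piece $|\eta|\sim\nu\gg t^{-1/4}$, the Hessian of the phase is positive definite and of size $t\nu^2$. Such a piece contributes $O(\nu^5(\nu^4t)^{-5/2})$, and these contributions sum to $O(t^{-5/4})$.
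\end{proof}

Away from the space resonances, the output is far from the origin essentially only when one of the inputs is. This gives the next estimate.

\begin{lemma}\label{lem:nonres}
We have
\[
\big\||x|^kU(-t)Q_{m_*}(u,u)\big\|_2\les t^{-\frac54}\|f\|_1\||x|^kf\|_2+t^{\frac{2k-15}8}\|f\|_1^2 .
\]
\end{lemma}
\begin{proof}
Let $\mathcal S(F,F')=U(-t)Q_{m_*}(U(t)F,U(t)F')$. By \eqref{CM} and \eqref{disp0},
\begin{equation}\label{S0}
\|\mathcal S(F,F')\|_2\les t^{-5/4}\min\big(\|F\|_1\|F'\|_2,\ \|F\|_2\|F'\|_1\big).
\end{equation}
This settles $k=0$. Up to constants, the two terms of $\mathcal S$ have the kernels
\[
K_\pm(x,y,y')=\iint e^{i\Theta}m_*\,d\xi_1d\xi_2,\qquad\Theta=(x-y)\cdot\xi_1+(x-y')\cdot\xi_2-t\Omega_\pm .
\]
Suppose that $|y|,|y'|\le c|x|$ with $c$ small, and localize smoothly to $|\xi_1|+|\xi_2|\sim\lambda$. We have
\[
\big||\xi_1|^2\xi_1-|\xi_2|^2\xi_2\big|\ge\tfrac12\big(|\xi_1|^2+|\xi_2|^2\big)|\xi_1-\xi_2|,
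\]
and the right side is $\gtrsim\lambda^3$ on the support of $m_*$. Hence
\[
|\nabla_{\xi_1}\Theta|\ge\tfrac12|x|-Ct\lambda^3,\qquad|(\nabla_{\xi_1}-\nabla_{\xi_2})\Theta|\ge C^{-1}t\lambda^3-2c|x| .
\]
For small $c$ these combine to $|\nabla\Theta|\gtrsim|x|+t\lambda^3$. The derivatives of $\Theta$ of order $j\ge2$ are $O(t\lambda^{4-j})$. Repeated integration by parts bounds this piece of the kernel by $C\lambda^{10}(1+\lambda|x|+\lambda^4t)^{-11}$. Summing in $\lambda$, we obtain
\[
|K_\pm(x,y,y')|\les(|x|+t^{1/4})^{-10}\qquad\text{for }|y|,|y'|\le c|x| .
\]

Given $r>0$, split $f$ at $|x|=cr$. Use the kernel bound when both inputs are the inner piece, and \eqref{S0} otherwise. The result is
\[
\|\mathcal S(f,f)\|_{L^2(|x|>r)}\les t^{-\frac54}\|f\|_1\|f\|_{L^2(|x|>cr)}+(r+t^{\frac14})^{-\frac{15}2}\|f\|_1^2 .
\]
Square this, multiply by $r^{2k-1}$, and integrate over $r>0$.
\end{proof}

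\begin{corollary}\label{cor:gh}
Let $\eps=\|\la x\ra^3f(1)\|_2$ and suppose that $W\le1$. Then on $[1,T]$,
\begin{equation}\label{ghb}
\|g\|_1+\sum_kt^{-k_*}\||x|^kg\|_2\les W^2,\qquad\|\la x\ra^{\frac83}h\|_2+t^{-\frac14}\||x|^3h\|_2\les\eps+W^2 .
\end{equation}
In particular $W\les\eps+W^2$.
\end{corollary}
\begin{proof}
The bound on $g$ follows from Lemmas~\ref{lem:res} and~\ref{lem:hyp}. It also controls $h(1)=f(1)-g(1)$. Applying the three lemmas to \eqref{dth} gives
\[
\||x|^k\partial_th\|_2\les W^2\big(t^{k_*-\frac54}+t^{-\frac98}\big).
\]
This is integrable for $k\le\frac83$ and is $O(W^2t^{-3/4})$ for $k=3$. For the last assertion, note that $\|h\|_1\les\|\la x\ra^{8/3}h\|_2$.
\end{proof}

\section{Estimates on the $|u|^2$ interaction}\label{sec:mod}

\subsection{A bilinear estimate with logarithmic loss}
For $T\ge2$ and $u\in L^\infty([0,T];L^2)$, set
\begin{gather*}
e_\lambda(u)=\sup_{0\le t\le T}\Big(\lambda^{-\frac32}\|u_\lambda\|_2+\lambda^{-\frac{11}4}\la\lambda^4t\ra^{\frac54}\|u_\lambda\|_4\Big),\\
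\|u\|_V=\Big(\sum_{\lambda\le1}e_\lambda(u)^2\Big)^{\frac12}+\sup_{\lambda>1}\lambda^{\frac14}e_\lambda(u).
\end{gather*}
By \eqref{disp} and Bernstein's inequality, $e_\lambda(U(t)u_0)\les\lambda^{-1/4}\|P_\lambda u_0\|_{4/3}$. Also $\|u_\lambda(t)\|_\infty\les\lambda^{15/4}\la\lambda^4t\ra^{-5/4}\|u\|_V$ for all $\lambda$. Consequently
\begin{equation}\label{V}
\|U(t)u_0\|_V\les\|u_0\|_1+\|u_0\|_2,\qquad\|u(t)\|_\infty\les t^{-\frac{15}{16}}\|u\|_V .
\end{equation}
The norm is invariant under complex conjugation, so the next lemma covers all three monomials in $N$.

\begin{lemma}\label{lem:log}
The function $\mathcal I=\int_0^tU(t-\tau)(uu')(\tau)\,d\tau$ satisfies $\|\mathcal I\|_V\les\sqrt{\log T}\,\|u\|_V\|u'\|_V$.
\end{lemma}
\begin{proof}
Normalize $\|u\|_V=\|u'\|_V=1$. Write $uu'=\sum_\lambda F^\lambda$ with $F^\lambda=u_\lambda u'_{\le\lambda}+u_{\le\lambda/2}u'_\lambda$, and put
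\[
q_\lambda=\sum_{\nu\le\lambda}(\nu/\lambda)^{3/2}\big(e_\lambda(u)e_\nu(u')+e_\nu(u)e_\lambda(u')\big).
\]
Then $\sum_{\lambda\le1}q_\lambda\les1$, and $q_\lambda\les\lambda^{-1/2}$ for $\lambda>1$. H\"older's inequality gives
\[
\|F^\lambda(\tau)\|_1\le\lambda^3q_\lambda,\qquad\|F^\lambda(\tau)\|_{4/3}\le\lambda^{-\frac34}\tau^{-\frac54}q_\lambda .
\]
The piece $P_\mu F^\lambda$ vanishes unless $\lambda\ge\mu/8$. Put $r=\mu\lambda^3\gtrsim\mu^4$. Combining the two bounds with Bernstein's inequality, we find
\[
\|P_\mu F^\lambda(\tau)\|_{4/3}\les\mu^{1/4}q_\lambda\,r\la r\tau\ra^{-5/4}.
\]
For $t\le T$ we have $\int_0^tr\la r\tau\ra^{-5/4}d\tau\les\min(1,rT)$, and also
\[
\int_0^t\la\mu^4(t-\tau)\ra^{-\frac54}\,r\la r\tau\ra^{-\frac54}\,d\tau\les\min(1,rT)\la\mu^4t\ra^{-\frac54}.
\]
The second bound follows from the first if $\mu^4t\le1$, and likewise on the range $\tau\le t/2$. In the remaining case $rT\gtrsim1$, and the range $\tau\ge t/2$ contributes $O(\mu^{-4}r(rt)^{-5/4})=O((\mu^4t)^{-5/4})$.

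Bernstein's inequality and \eqref{disp} with $p=4$ now yield
\[
e_\mu(\mathcal I)\les\sum_{\lambda\ge\mu/8}\min(1,\mu\lambda^3T)\,q_\lambda\les\min\big(\mu^{-\frac12},\,1,\,(\mu T)^{\frac1{12}}\big).
\]
For the last entry we used $\sum_\lambda\lambda^{1/4}q_\lambda\les1$. There are $O(\log T)$ dyadic numbers in $[T^{-1},1]$, so the lemma follows.
\end{proof}

\subsection{A free wave with values in a sector}
The average of $e^{iy\omega_1}$ over $\omega\in S^4$ is
\[
j(y)=\frac34\int_{-1}^1(1-\tau^2)e^{iy\tau}d\tau=\frac{3(\sin y-y\cos y)}{y^3}=\sum_{n\ge0}\frac{3(-1)^ny^{2n}}{(2n+3)(2n+1)!}.
\]

\begin{lemma}\label{lem:sector}
For $z>0$ the function $\Phi(z)=\int_0^\infty e^{-ir^4}j(rz)\,dr$ satisfies
\[
\re\Phi(z)\ge\tfrac23|\Phi(z)|,\qquad|\Phi(z)|\sim(1+z)^{-1}.
\]
\end{lemma}
\begin{proof}
\emph{The case $z\ge4$.} Fourier inversion gives $\int_0^\infty j=\frac{3\pi}4$. We also have $|j(y)|\le3y^{-3}\sqrt{1+y^2}\le3y^{-2}+\frac32y^{-4}$. Substituting $y=rz$ and setting $y_0=512^{1/4}$, we get
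\[
\Big|z\Phi(z)-\frac{3\pi}4\Big|\le\int_0^\infty\min\Big(2,\frac{y^4}{256}\Big)\Big(\frac3{y^2}+\frac3{2y^4}\Big)dy=\frac8{y_0}+\frac4{y_0^3}<1.72<\frac{\sqrt5}3\cdot\frac{3\pi}4 .
\]
Thus $|z\Phi(z)|\sim1$ and $|\arg\Phi(z)|\le\arcsin\frac{\sqrt5}3=\arccos\frac23$.

\emph{The case $z\le4$.} Since $|j(y)|\le e^{|\im y|}$, the contour can be rotated to $\arg r=-\pi/8$. Integrating the series term by term gives
\[
\Psi(z):=4e^{\frac{i\pi}8}\Phi(z)=\sum_{n\ge0}d_n\Big(-e^{-\frac{i\pi}4}\frac{z^2}{16}\Big)^n,\qquad d_n=\frac{3\cdot16^n\,\Gamma(\frac{2n+1}4)}{(2n+3)(2n+1)!}.
\]
From $3.6<\Gamma(\frac14)<3.7$ and $1.22<\Gamma(\frac34)<1.23$ we find
\[
d_0>3.6,\qquad d_2<0.85<d_1/\sqrt2<1.4,\qquad d_3<\tfrac14 .
\]
The inequality $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ shows that
\[
\frac{d_{n+1}}{d_n}\le\frac{8\sqrt{2n+1}}{(2n+2)(2n+5)}<\frac14\qquad\text{for }n\ge3,
\]
so $\sum_{n\ge3}d_n<\frac13$. With $\tau=z^2/16\le1$, the terms $n\le2$ have real part $d_0-d_1\tau/\sqrt2$ and imaginary part $d_1\tau/\sqrt2-d_2\tau^2\in[0,1.4]$. Hence
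\[
\re\Psi>1.8,\qquad-\tfrac13<\im\Psi<1.8 .
\]
It follows that $|\Psi|\sim1$ and $-\frac\pi8<\arg\Psi<\frac\pi4$. Therefore $|\arg\Phi|<\frac\pi4<\arccos\frac23$.
\end{proof}

Fix a radial function $\eta\in C_c^\infty(\{|x|<1\})$ with $\eta\ge0$ and $\int\eta=1$, and define
\[
\phi(t,x)=\frac1{|S^4|}\int_{\R^5}e^{ix\cdot\xi-it|\xi|^4}\,\frac{\hat\eta(\xi)}{|\xi|^4}\,d\xi .
\]
This function is smooth and bounded, and $L\phi=0$. By polar coordinates and Fubini's theorem, $\phi(t)=\eta*\big(t^{-1/4}\Phi(t^{-1/4}|\cdot|)\big)$ for $t>0$. Convolution with $\eta$ preserves convex sectors, so Lemma~\ref{lem:sector} gives
\begin{equation}\label{phi}
\re\phi\ge\tfrac23|\phi|\gtrsim(1+\rho)^{-1}\qquad\text{for }t\ge0 .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\omega=U(-t)\omega_0$, where $|\xi|^4\hat\omega_0$ is bounded and rapidly decreasing. For dyadic $R\ge2$, the function $L(\zeta_R\omega)$ is supported in $\{R\le\rho\le2R\}$, and
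\[
\|L(\zeta_R\omega)\|_{L^2L^2}^2\les_{\omega_0}R^{-1}\Big(1+\int_{|\xi|\ge1/R}|\xi|^3|\hat\omega_0|^2d\xi\Big).
\]
In particular $\|L(\zeta_R\phi)\|^2_{L^2L^2}\les R^{-1}\log R$.
\end{lemma}
\begin{proof}
Since $L\omega=0$, at least one derivative falls on $\zeta_R$ in every term. This gives the support property and the bound
\[
|L(\zeta_R\omega)|\les\sum_{|a|\le3}R^{|a|-4}|\partial_x^a\omega| .
\]
For the low frequencies we have $|\partial_x^aP_{\le1/R}\omega|\les R^{-1-|a|}$, and the set $\{\rho\le2R\}$ has measure $O(R^9)$. For the high frequencies, \eqref{smooth} and $|a|\le3$ give
\[
\iint_{\rho\le2R}|\partial_x^aP_{>1/R}\omega|^2\les R\int_{|\xi|\ge1/R}|\xi|^{2|a|-3}|\hat\omega_0|^2\le R^{7-2|a|}\int_{|\xi|\ge1/R}|\xi|^3|\hat\omega_0|^2 .
\]
Multiplying both contributions by $R^{2|a|-8}$ proves the estimate. For $\omega=\phi$ the last integrand is a multiple of $|\xi|^{-5}|\hat\eta|^2$, whose integral is $O(\log R)$.
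\end{proof}

\subsection{The difference inequality}
Call an integer $n\ge1$ \emph{admissible} if $2^{4n+8}<T^*$. For such $n$ and $R=2^n$, both $\zeta_R$ and $\zeta_{2R}$ may be used in \eqref{weak}. Recall the quantities \eqref{mn}.

\begin{lemma}\label{lem:ric}
Assume \eqref{cone}, let $u_0\in L^1\cap L^2$, and put $M=\|u_0\|_1$. There is $C_0=C_0(\alpha,\beta,\gamma)$ such that, for every admissible $n$,
\begin{gather}
\iint_{\rho<2^{n+1}}|u|^2\le C_0(2^n+M),\label{mor}\\
S_n\le C_0\big(\sqrt{nM_n}+M\big).\label{key}
\end{gather}
If $n_0$ is admissible and $S_{n_0}\ge2C_0(1+M)$, then every admissible $n$ satisfies $n\le e^{4C_0}n_0$.
\end{lemma}
\begin{proof}
Let $R=2^n$. We have $\re(N(u)/\gamma)\ge\frac13|u|^2$ and $|L\zeta_{2R}|\les R^{-4}\zeta_{2R}^{1/2}$. So \eqref{weak} and the Cauchy--Schwarz inequality give
\[
\iint|u|^2\zeta_{2R}\les M+R^{1/2}\Big(\iint|u|^2\zeta_{2R}\Big)^{1/2},
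\]
which implies \eqref{mor}. Next, by \eqref{cone} and \eqref{phi},
\[
\re\Big(\frac{N(u)}\gamma\,\phi\Big)\ge\Big(\frac23-\frac{|\alpha|+|\beta|}{|\gamma|}\Big)|\phi||u|^2\gtrsim\frac{|u|^2}{1+\rho}.
\]
Take $\zeta=\zeta_R\phi$ in \eqref{weak} and apply Lemma~\ref{lem:comm}. This gives $S_n\les(RM_n)^{1/2}(n/R)^{1/2}+M$, which is \eqref{key}.

Now let $S_{n_0}\ge2C_0(1+M)$, and let $k\ge n_0$ be admissible. Then \eqref{key} gives $M_k\ge S_k^2/(4C_0^2k)$. By \eqref{mor} we have $M_k\le S_k$, that is, $S_{k+1}\le2S_k$. Hence
\[
\frac1{S_k}-\frac1{S_{k+1}}=\frac{M_k}{S_kS_{k+1}}\ge\frac1{8C_0^2k}.
\]
Summing over $n_0\le k\le n$ yields $\log(n/n_0)\le8C_0^2/S_{n_0}\le4C_0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Let $u=v+w$ be given by Corollary~\ref{cor:fixed}. Each $u_\lambda$ is continuous in time with values in $L^2$. So $u\in C_b\dot H^{-3/2}$, it depends continuously on $u_0$, and it obeys the $\dot H^s$ bound in (ii).

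We next control $u$ in $L^2_{\rm loc}$. Let $\theta(x)$ be a Schwartz function with Fourier support in the unit ball and with $|\theta|\ge1$ on a given ball. By \eqref{smooth} and Duhamel's formula, $\|\theta v_\lambda\|_{L^2L^2}\les_\theta a_\lambda$. These functions are almost orthogonal for $\lambda\ge4$, and the lower frequencies of $v$ are summable in $L^\infty L^2$. Thus $Y^{-3/2}$ embeds in $L^2_{\rm loc}$. By \eqref{w4},
\[
\|w^\kappa\|_{L^2L^2}\les\kappa^{-1/2}c_\kappa^2,\qquad\|w^\kappa\|_{L^\infty L^2}\les\kappa^{3/2}c_\kappa^2 .
\]
So $w$ is a bounded quadratic function of $v\in Z$ with values in $L^2_{\rm loc}$. Hence $u_0\mapsto u$ is continuous into $L^2_{\rm loc}$.

The data $P_{\le\Lambda}u_0$ lie in $H^4$, satisfy \eqref{small}, and converge to $u_0$ in $\dot H^{-3/2}$. They give $L^2$ solutions converging to $u$ in $L^2_{\rm loc}$, so $u$ solves \eqref{eq} in the sense of distributions. If $u_0\in L^2$, the convergence also holds in $C_bL^2$, and $u$ is the $L^2$ solution. The same approximation shows that the properties in (i) determine the map. If $u_0\in L^1$, then $\|P_{\le\Lambda}u_0\|_1\les\|u_0\|_1$, and Lemma~\ref{lem:decay} gives (iii) in the limit.

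It remains to prove scattering. Let $r\in\{-\frac32,s\}$ and $u_0\in\dot H^r$. Since $Dv_\lambda\in L^1L^2$, each $U(-t)v_\lambda(t)$ converges in $L^2$. Since $v\in Y^r$, dominated convergence shows that $U(-t)v(t)$ converges in $\dot H^r$. By \eqref{disp}, Bernstein's inequality and density, it also follows that $\|\tilde v_\kappa(t)\|_4\to0$ for each $\kappa$. Lemma~\ref{lem:kernel} then gives $\|w^\kappa(t)\|_2\to0$. Using the majorants \eqref{w4} and dominated convergence again, we get $w(t)\to0$ in $\dot H^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weight}]
For Schwartz data, $W$ is continuous in $T$ and is $O(\eps)$ at $T=1$. Corollary~\ref{cor:gh} and a continuity argument give global existence with $W\les\eps$. Together with \eqref{disp0}, this is \eqref{wbound}. The $H^s$ bound follows from $\|N(u)\|_{H^s}\les_s\|u\|_\infty\|u\|_{H^s}$ and Gronwall's inequality. These bounds and \eqref{ghb} extend to general data by approximation, continuous dependence in $L^2$, and lower semicontinuity of the norms. Scattering follows from \eqref{gron}.

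For the lower bound let $f(1)\ne0$. Then $f(t)\to f_+\ne0$ in $L^2$, and $f_+\in L^1$ by Fatou's lemma. We claim that, in $L^2_{\rm loc}(\R^5\setminus\{0\})$,
\begin{equation}\label{asy}
t^{\frac52}|\xi|^9\,\hat g(t,\xi)=C_+\alpha\,e^{-\frac{7i}8t|\xi|^4}\hat f_+(\tfrac\xi2)^2+C_-\beta\,e^{-\frac{9i}8t|\xi|^4}\overline{\hat f_+(-\tfrac\xi2)}^{\,2}+o(1),
\end{equation}
where $C_\pm\ne0$ are absolute constants. If $f(t)$ is replaced by a fixed Schwartz function, this is stationary phase at the unique and nondegenerate critical point $\xi_1=\xi_2=\xi/2$, where $\Omega_\pm=(1\mp\frac18)|\xi|^4$. For fixed $\lambda$, Lemma~\ref{lem:kernel} and \eqref{disp} give
\[
\|B_\lambda(U(t)F,U(t)F')\|_2\les_\lambda t^{-5/2}\|F\|_1\|F'\|_2 .
\]
Since $B_\lambda$ is symmetric and $\|f(t)\|_1$ is bounded, this allows us to replace $f(t)$ by $f_+$. It then allows us to approximate $f_+$ in $L^1\cap L^2$ by Schwartz functions. This proves \eqref{asy}.

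Suppose $\alpha\ne0$. Choose $\theta\in C_c^\infty(\R^5\setminus\{0\})$ with $\int\theta(\xi)|\xi|^{-9}\hat f_+(\xi/2)^2d\xi\ne0$, and integrate $\hat g$ against $\theta e^{7it|\xi|^4/8}$. By the Riemann--Lebesgue lemma the term with $\beta$ is negligible, so the integral has modulus $\gtrsim t^{-5/2}$ for large $t$. On the other hand, three integrations by parts bound it by $Ct^{-3}\|\hat g\|_{H^3}$. Hence $\|\la x\ra^3g\|_2\gtrsim t^{1/2}$. If $\alpha=0$, we use the other phase. Since $\|g\|_2+\||x|^3h\|_2\les t^{1/4}$, the lower bound for $f$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:no}]
The sufficient condition in the statement is \eqref{gron}. Let $f_+\ne0$ be the limit of the profile. Then $\|N(u)-N(U(\tau)f_+)\|_1\to0$ as $\tau\to\infty$. Also
\[
\int(U(\tau)f_+)^2dx=(2\pi)^{-5}\int e^{2i\tau|\xi|^4}\hat f_+(\xi)\hat f_+(-\xi)\,d\xi\to0 .
\]
Therefore $\int N(u)\,dx\to\gamma\|f_+\|_2^2$.

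The mass of $U(\tau)f_+$ in $\{|x|\ge Kt\}$ tends to zero as $K\to\infty$, uniformly for $1\le t\le\tau\le2t$. For Schwartz functions this follows from $\|xU(\tau)F\|_2\les_F\la\tau\ra$, and in general from density.

Put $\theta_t=\chi(\cdot/Kt)$. Then $\|U(\tau)\theta_t-\theta_t\|_\infty\les t^{-3}$ for $0\le\tau\le2t$. Fixing $K$ large, we obtain for all large $t$
\[
|\la f(2t)-f(t),\theta_t\ra|=\Big|\int_t^{2t}\la N(u),U(\tau)\theta_t\ra\,d\tau\Big|\ge\tfrac12|\gamma|\,\|f_+\|_2^2\,t .
\]
Both assertions follow, because $\|\theta_t\|_{\dot H^{3/2}}\sim Kt$ and $\|\hat\theta_t\|_1\sim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blow}]
(i) Let $T=\exp(c\eps^{-2})$ with $c$ small. By \eqref{V} and Lemma~\ref{lem:log}, the Picard iterates are $O(\eps)$ in $V$ and form a Cauchy sequence there. By \eqref{V}, their $L^\infty$ norms have the common integrable majorant $C\eps t^{-15/16}$. Induction then bounds their $L^2$ norms by $\|u_0\|_2\exp(C\eps t^{1/16})$.

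The iterates are thus Cauchy in $L^1L^\infty$ and bounded in $L^\infty L^2$, so their nonlinearities converge in $L^1L^2$. By the Strichartz estimate, the limit is an $L^2$ solution on $[0,T]$.

\smallskip
(ii) \emph{Blow-up.} Suppose that $T^*(\varphi)=\infty$, so that every $n$ is admissible. By the last assertion of Lemma~\ref{lem:ric}, $S_n$ is bounded. Thus $\sum_nM_n<\infty$, and so $\liminf_nnM_n=0$. Now \eqref{key} gives
\[
\iint_{\rho<2}|u|^2\le\lim_{n\to\infty}S_n\le C_0\|\varphi\|_1 .
\]
Apply this to the rescaled solution \eqref{scaling}, which is also global. Both sides acquire the factor $\Lambda^{-1}$, and the region becomes $\{\rho<2\Lambda\}$. Letting $\Lambda\to\infty$, we find
\[
\int_0^\infty\|u(t)\|_2^2\,dt\le C_0\|\varphi\|_1 .
\]
By uniqueness, $u(t_0)\ne0$ for every $t_0$. By \eqref{local}, the left side is at least $c\|u(t_0)\|_2^{-2/3}$. So $\|u(t_0)\|_2$ is bounded below uniformly in $t_0$, which contradicts the finiteness of the integral.

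\emph{The upper bound.} Let $u_0=\eps\varphi$. Constants may now depend on $\varphi$. Choose $\omega_0$ with $\hat\omega_0\in C_c^\infty(\R^5\setminus\{0\})$ and $\int\varphi\,\omega_0=2$, and let $\omega=U(-t)\omega_0$. By stationary and nonstationary phase, $|\omega|\les(1+t+|x|)^{-5/2}$.

There is $n_\varphi$ such that $|\int\varphi\,\omega_0\,\zeta_R(0)|\ge1$ for $R=2^n$ and $n\ge n_\varphi$. If such an $n$ is admissible, then \eqref{weak} with $\zeta=\zeta_R\omega$ and Lemma~\ref{lem:comm} give
\begin{equation}\label{low}
\eps\les\sqrt{M_n}+\iint_{\rho<2R}|u|^2|\omega| .
\end{equation}
For $t\le\eps^{-2}$ we have $\|u(t)\|_2\les\eps$ by \eqref{local}, so these times contribute $O(\eps^2)$ to the integral. Split the remaining region into the sets $2^k\le t+|x|<2^{k+1}$, where $2^{k+1}>\eps^{-2}$. On such a set $\rho<2^{k+1}$, so by \eqref{mor} at level $\min(k,n)$ it contributes $O(2^{-3k/2})$. These terms sum to $O(\eps^3)$.

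The integral in \eqref{low} is therefore $o(\eps)$, uniformly in $n$. Hence $M_n\gtrsim\eps^2$ for all admissible $n\ge n_\varphi$. Let $n_0=n_\varphi+\lceil C\eps^{-2}\rceil$ with $C$ large. Either $n_0$ is not admissible, or $S_{n_0}\ge2C_0(1+\eps\|\varphi\|_1)$. In both cases, by Lemma~\ref{lem:ric}, every admissible integer is $O(\eps^{-2})$. This means that $\log T^*\les\eps^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3d}]
We go through the ingredients of the preceding proof of (ii). Now $L=-i\partial_t+\Delta$ and $\rho=(t+|x|^2)^{1/2}$, and $n$ is admissible if $2^{2n+4}<T^*$. The definitions of $\zeta_R$, $M_n$ and $S_n$ in terms of $\rho$ are unchanged. The local $L^2$ theory \cite{Ts} gives \eqref{local} with the exponent $-4$ in place of $-\frac83$.

\emph{The test function.} Take $\phi=e^{-it\Delta}(\eta*|x|^{-1})$, so that $L\phi=0$. One has
\[
e^{-it\Delta}|x|^{-1}=\frac{2e^{i\pi/4}}{\sqrt\pi\,|x|}\int_0^{|x|/(2\sqrt t)}e^{-iy^2}dy .
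\]
The Fresnel integrals $\int_0^z\cos y^2\,dy$ and $\int_0^z\sin y^2\,dy$ are positive for $z>0$ and have positive limits. So this function has argument in $(-\frac\pi4,\frac\pi4)$ and modulus comparable to $\rho^{-1}$. Hence \eqref{phi} holds.

\emph{The truncation error.} Let $\omega=e^{-it\Delta}\omega_0$, with $|\xi|^2\hat\omega_0$ bounded and rapidly decreasing. Then $|L(\zeta_R\omega)|\les R^{-2}|\omega|+R^{-1}|\nabla\omega|$. Again $|\partial_x^aP_{\le1/R}\omega|\les R^{-1-|a|}$, and $\{\rho\le2R\}$ has measure $O(R^5)$. Estimate \eqref{smooth} holds with $\dot H^{-1/2}$, by the same proof. Therefore
\[
\|L(\zeta_R\omega)\|^2_{L^2L^2}\les R^{-1}\Big(1+\int_{|\xi|\ge1/R}|\xi||\hat\omega_0|^2d\xi\Big),
\]
which is $O(R^{-1}\log R)$ for $\omega=\phi$. Since also $|L\zeta_R|\les R^{-2}\zeta_R^{1/2}$, Lemma~\ref{lem:ric} holds with the same proof.

\emph{Conclusion.} The scaling $\Lambda^2u(\Lambda^2t,\Lambda x)$ multiplies both $\iint|u|^2$ and $\|u_0\|_1$ by $\Lambda^{-1}$. A global solution would thus lie in $L^2([0,\infty)\times\R^3)$. The local theory bounds the square of that norm below by $c\|u(t_0)\|_2^{-2}$ for every $t_0$, which is a contradiction as before.

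For the lifespan we now have $|\omega|\les(1+t+|x|)^{-3/2}$, and we split the integral in \eqref{low} at $t=\eps^{-3}$. The two parts are $O(\eps^2)$ and $O(\eps^{3/2})$. So again $M_n\gtrsim\eps^2$, and $\log T^*\les\eps^{-2}$.
\end{proof}

\end{document}
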